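\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathfrak M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\textbf{\textit{#1}}}
\newcommand{\hyp}[1]{\medskip\noindent{\bf Hypothesis \boldmath$(H_{#1})$.}}
\newcommand{\Step}[1]{\smallskip\textsc{Step #1.}}

\title{\bf Kesten's theorem for non-stationary and Gibbsian\\ sequences of random matrices}
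\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the tail of $V=\sum_{n\ge1}M_1\cdots M_{n-1}Q_n$, where the $M_n$ are random $d\times d$ matrices and the $Q_n$ are random vectors. For i.i.d.\ coefficients, Kesten (1973) proved that $V$ has a power tail whose index $\alpha$ satisfies $n^{-1}\log\E\|M_1\cdots M_n\|^\alpha\to0$. We show that this condition governs the tail without stationarity and without independence. If the coefficients are independent, with laws chosen arbitrarily from a compact non-degenerate family, then Kesten's condition is necessary and sufficient for $|V|$ to be regularly varying with index $\alpha$. It remains sufficient when the coefficients are coupled by any uniformly summable interaction, including long-range interactions with phase transitions. For independent, contracting matrices, we also show that, conditioned on a large exceedance, the coefficients and the direction of $V$ converge jointly to an exponentially shifted law. The proofs use no renewal theory and no spectral gap. They compare exceedances at two levels by switching one short block of matrices.
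\end{abstract}

\section{Introduction}

This paper is concerned with the large values of the recursion $V_n=M_nV_{n-1}+Q_n$ in $\R^d$ when the coefficients $(M_n,Q_n)$ need not be identically distributed or independent. If the recursion has run since the infinite past, and if the coefficients are numbered backwards from the present, then its present value is
\begin{equation}\label{defV}
V=\sum_{n=1}^\infty \Pi_{n-1}Q_n,\qquad\text{where}\quad \Pi_n=M_1\cdots M_n,\quad \Pi_0=\mathrm{Id}.
\end{equation}

For i.i.d.\ coefficients, Kesten (1973) found that light-tailed inputs produce a heavy-tailed output. Under irreducibility, non-arithmeticity and moment assumptions, the condition
\begin{equation}\label{K}
\lim_{n\to\infty}\frac1n\log\E\big[\|\Pi_n\|^\alpha\big]=0
\end{equation}
implies that $\Prob(|V|>u)\sim Cu^{-\alpha}$. The theory was developed further by Goldie (1991), Alsmeyer and Mentemeier (2012), and Guivarc'h and Le Page (2016); see Buraczewski, Damek and Mikosch (2016). Our starting point is the work of Collamore and Mentemeier (2018) on nonnegative matrices. They identified the constant, obtained multivariate regular variation directly, and showed that a large exceedance is reached by following an exponentially shifted law.

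In the applications which motivate this theory, such as volatility models, ruin with investments and populations in random environments, the coefficients are seldom i.i.d. It is therefore a basic question whether the power law depends on this assumption. In dimension one, Kesten's theorem has been extended to Markov-dependent coefficients by de Saporta (2005), Roitershtein (2007), Collamore (2009), and Alsmeyer and Behme (2026), and to chains of infinite order with a Markov representation by Ghosh et al.\ (2010). These results rest on renewal theory, and so on a time-homogeneous Markov structure. Hay, Rastegar and Roitershtein (2011) allow Markov-dependent matrices, but in the different regime where the heavy tail is inherited from $Q_n$. For general dependence, the one-dimensional results of Glynn and Whitt (1994) and Nyrhinen (2001) concern the logarithm of the exceedance probability. Such estimates do not give regular variation, which is the property needed for stable limits and extreme value theory.

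For the products $\Pi_n$ themselves, a non-stationary theory has recently emerged. It provides exponential growth and a law of large numbers (Goldsheid 2022; Gorodetski and Kleptsyn 2022), as well as central and local limit theorems (Gorodetski, Kleptsyn and Monakov 2024; Hafouta 2026). We know of no counterpart of Kesten's theorem in this setting.

We supply such a counterpart here. Let the pairs $(M_n,Q_n)$ be independent, with laws chosen arbitrarily from a compact family which satisfies analogues of Kesten's assumptions. We prove that
\begin{equation}\label{RV}
\Prob(|V|>u)=u^{-\alpha}L(u)\qquad\text{for a slowly varying function }L
\end{equation}
\emph{if and only if} \eqref{K} holds. Thus no regularity of the sequence of laws is needed beyond the single limit \eqref{K}. The function $L$ cannot in general be replaced by a constant.

Moreover, \eqref{K} implies \eqref{RV} when the coefficients form a Gibbs sequence for any uniformly summable interaction. The interaction need not be small, translation invariant or of finite range. The Gibbs measure need not be unique or mixing. The matrices may be nonnegative or real, they may be singular, and they may take only finitely many values.

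Finally, for independent and contracting matrices, we describe how a large value is produced. Conditioned on $\{|V|>u\}$, the coefficients and the direction of $V$ converge as $u\to\infty$. The limit is obtained by weighting the original law with $|\Pi_nx|^\alpha$ and letting $n\to\infty$. For nonnegative matrices, this shows that $V$ is multivariate regularly varying.

The key step is Proposition \ref{prop:compare}. We place about $\log u$ short windows among the first indices. In each window the matrices can be switched so that their product is multiplied approximately by a prescribed number $c$. A switch turns an exceedance of level $u$ into an exceedance of level $cu$. The ratio of the two probabilities is then determined by the ratio of switched to unswitched windows. Under the shifted law, this ratio obeys a law of large numbers with an exponentially small error probability. A logarithmic tail estimate is enough to carry that law of large numbers over to the law conditioned on a large exceedance.

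Deriving ratio limits from local modifications and exponential estimates is a classical idea. It appears in Chung and Erd\H os (1951), in Kingman and Orey (1964), and in Kesten's (1963) pattern argument for self-avoiding walks.

\section{Statement of results}

\subsection{Preliminaries: the model and the hypotheses}

We treat two cases together. In the \emph{real case}, $\cC=\R^d$ and $\M$ is the set of real $d\times d$ matrices. In the \emph{nonnegative case}, $\cC=[0,\infty)^d$ and $\M$ is the set of matrices with nonnegative entries. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\sigma_1\ge\sigma_2\ge\cdots$ for the singular values, with $\sigma_2=0$ if $d=1$.

Let $\cK$ be a weakly compact set of probability measures on $\M\times\cC$, and let $\{\mu_n:n\in\Z\}$ be an arbitrary sequence in $\cK$. Write $\xi_n=(M_n,Q_n)$. For finite $J\subset\Z$, set $\xi_J=(\xi_n)_{n\in J}$ and $\mu_J=\bigotimes_{n\in J}\mu_n$.

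\head{Gibbs sequences.} For each finite nonempty $X\subset\Z$, let $\Phi_X$ be a bounded measurable function of $\xi_X$. We assume that this interaction is \emph{uniformly summable}, meaning that
\[
\Delta(r):=\sup_{n\in\Z}\ \sum_{X\ni n,\ \operatorname{diam}X\ge r}\|\Phi_X\|_\infty
\]
is finite for $r=0$ and tends to zero as $r\to\infty$. Our standing assumption is that, for each finite $J$, the conditional law of $\xi_J$ given the remaining coordinates is proportional to
\begin{equation}\label{DLR}
\exp\Big(\sum_{X\cap J\ne\emptyset}\Phi_X\Big)\,\mu_J(d\xi_J).
\end{equation}
If $\Phi=0$, then the $\xi_n$ are independent with laws $\mu_n$; we call this the \emph{independent case}. Other examples are inhomogeneous Markov chains whose transition densities are uniformly bounded above and below, and long-range models such as that of Dyson (1969), at every temperature.

For an interval $I=(m,n]$ of integers, set
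\[
\Pi_I=M_{m+1}\cdots M_n,\qquad \Lambda_I(s)=\log\E\big[\|\Pi_I\|^s\big],\qquad \Lambda_n=\Lambda_{(0,n]}.
\]
Let $S_n=\sum_{i=1}^n\Pi_{i-1}Q_i$, and let $V^{(n)}$ denote the series \eqref{defV} formed from $\xi_{n+1},\xi_{n+2},\ldots$. When it converges, $V=S_n+\Pi_nV^{(n)}$.

\head{Hypotheses on the family $\cK$.} A \emph{letter} of $\nu\in\cK$ is a point in the support of its marginal on $\M$. Given $\nu_1,\nu_2,\ldots\in\cK$, a \emph{word} on $(m,n]$ is a product $g_{m+1}\cdots g_n$, where $g_i$ is a letter of $\nu_i$. The first two hypotheses express irreducibility and non-arithmeticity.

\hyp1 There is an integer $k\ge1$ such that, for all $\nu_1,\ldots,\nu_k\in\cK$ and all nonzero $x,y\in\cC$, some word $g$ on $(0,k]$ satisfies $\langle y,gx\rangle\neq0$.

\hyp2 For every sequence in $\cK$ and all $c,\eta>0$, there are two words $w,w'$ on a common interval such that $\|c^{-1}w'-w\|<\eta\|w\|$.

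\hyp3 (i) For some $\beta>0$, $\ \sup_{\nu\in\cK}\int(\|M\|+|Q|)^\beta\,d\nu<\infty$.

(ii) In the nonnegative case, $\nu(Q=0)<1$ for all $\nu\in\cK$. In the real case, there is a $k'$ such that, whenever $\xi_1,\ldots,\xi_{k'}$ are independent with laws in $\cK$, there is no nonzero $(x,t)\in\R^d\times\R$ for which $\Pi_{k'}x+tS_{k'}$ is a.s.\ constant.

\medskip
Part (ii) replaces the usual assumption that the affine maps have no common fixed point. The following contraction property is used only in Theorem \ref{thm:cond}.

\hyp4 For every sequence in $\cK$ and every $\eta>0$, some word $w$ satisfies $\sigma_2(w)<\eta\|w\|$.

\medskip
These hypotheses can be checked by means of the next result. Recall that a matrix group is \emph{strongly irreducible} if it preserves no finite union of proper nonzero subspaces. A matrix is \emph{proximal} if it has a unique eigenvalue of maximal modulus and this eigenvalue is algebraically simple.

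\begin{prop}\label{prop:examples}
Fix $k_0\ge1$, and for $\nu_1,\ldots,\nu_{k_0}\in\cK$ let $\Sigma$ denote the set of words on $(0,k_0]$. Each of the following conditions implies $(H_1)$, $(H_2)$ and $(H_4)$.
\begin{itemize}
\item[\rm(a)] {\rm(Real case, $d\ge2$.)} For every such $\Sigma$, the matrices $g^{-1}g'$, with $g,g'\in\Sigma$ invertible, generate a strongly irreducible group containing a proximal element.
\item[\rm(b)] {\rm(Nonnegative case.)} Every such $\Sigma$ contains a connected set of strictly positive matrices, two of which have a strictly positive difference.
\item[\rm(c)] {\rm(Nonnegative case.)} The laws in $\cK$ have a set $\Sigma_0$ of letters in common, and the numbers $\log(\varrho(g')/\varrho(g))$ generate a dense subgroup of $\R$. Here $\varrho$ is the spectral radius, and $g,g'$ are strictly positive products of equally many elements of $\Sigma_0$.
\item[\rm(d)] {\rm($d=1$.)} For every $\nu\in\cK$, the numbers $\log|g'/g|$, with $g,g'$ nonzero letters of $\nu$, generate a dense subgroup of $\R$.
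\end{itemize}
\end{prop}

Condition (a) is a non-stationary form of the irreducibility and proximality condition of Guivarc'h and Le Page (2016). Suppose, for instance, that it holds with $k_0=1$ for the law of an i.i.d.\ sequence $\{G_n\}$. Then it covers $M_n=B_nG_n$ for \emph{every} deterministic sequence $\{B_n\}$ in a compact subset of $GL_d(\R)$.

Condition (b) covers GARCH$(p,q)$ recursions whose parameters vary arbitrarily in a compact subset of $(0,\infty)^{p+q+1}$, provided that the support of the squared innovation contains an interval. Indeed, the entries of a long product of the companion matrices are positive and strictly increasing in a common positive value of the squared innovations.

\subsection{Tail estimates for $V$}

Throughout, $\alpha$ is a fixed number in $(0,\beta)$. Convergence of measures on $\R^d\setminus\{0\}$ will mean convergence of the integrals of all bounded continuous functions which vanish near the origin. A measure $\mathfrak m$ is \emph{$\alpha$-homogeneous} if $\mathfrak m(cD)=c^{-\alpha}\mathfrak m(D)$ for all $c>0$ and all Borel sets $D$.

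\begin{thm}\label{thm:main}
Assume $(H_1)$--$(H_3)$, and let $\{\xi_n\}$ be a Gibbs sequence which satisfies \eqref{K}. Then the series \eqref{defV} converges absolutely a.s., and
\begin{equation}\label{ratio}
\lim_{u\to\infty}\frac{\Prob(|V|>tu)}{\Prob(|V|>u)}=t^{-\alpha},\qquad t>0.
\end{equation}
Every sequence of levels $u\to\infty$ has a subsequence along which $\Prob(V/u\in\cdot)/\Prob(|V|>u)$ converges to an $\alpha$-homogeneous measure. For every nonzero $y\in\cC$, the function $\Prob(|\langle y,V\rangle|>u)$ is regularly varying and of the same order as $\Prob(|V|>u)$.
\end{thm}

For independent coefficients, Kesten's condition is also necessary.

\begin{thm}\label{thm:iff}
Assume $(H_1)$--$(H_3)$. In the independent case, the following are equivalent:
\begin{itemize}
\item[\rm(i)] condition \eqref{K} holds;
\item[\rm(ii)] the series \eqref{defV} converges a.s., and \eqref{ratio} holds;
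\item[\rm(iii)] the series \eqref{defV} converges a.s., and $\Prob(|V|>u)=u^{-\alpha+o(1)}$ as $u\to\infty$.
\end{itemize}
\end{thm}

In two important situations, the limit in \eqref{K} exists automatically.

\begin{cor}\label{cor}
Assume $(H_1)$--$(H_3)$.

{\rm(i)} If $\{\xi_n\}$ is a stationary Gibbs sequence, then $\Lambda(s):=\lim_n\Lambda_n(s)/n$ exists for $0<s\le\beta$. If $\Lambda(\alpha)=0$, then the conclusions of Theorem \ref{thm:main} hold.

{\rm(ii)} Let $\{\mu_n\}$ be a stationary ergodic random sequence in $\cK$, and let $\Prob=\bigotimes\mu_n$ be the quenched law. Then $\Lambda_n(s)/n$ converges a.s.\ to a constant $\Lambda(s)$. If $\Lambda(\alpha)=0$, then the conclusions of Theorem \ref{thm:main} hold for almost every environment $\{\mu_n\}$.
\end{cor}

\begin{rem}\label{rem:L}
The slowly varying function in \eqref{RV} cannot be dropped. In part (ii) of the corollary, take $d=1$ and an i.i.d.\ environment for which $\log\int|M|^\alpha d\mu_1$ is centered and nonconstant. Then $\Lambda_n(\alpha)$ is a centered random walk with bounded steps, so a.s.\ $\Lambda_n(\alpha)\ge\sqrt n$ infinitely often. If $L$ were bounded, then Lemmas \ref{lem:moments} and \ref{lem:dominate} below would give $\Prob(|\Pi_n|>u)\le\min\{Cu^{-\alpha},C^nu^{-\beta}\}$. It would follow that $\E|\Pi_n|^\alpha=O(n)$, a contradiction. Thus $L$ is unbounded in almost every environment.
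\end{rem}

\begin{rem}
In $(H_2)$, the two words lie on a common interval. Classical non-arithmeticity of each law would not be enough. To see this, let $M_n'$ be i.i.d.\ with support $\{0,2,4\}$ and $\E[(M_1')^\alpha]=1$, and let $r_0,r_1,\ldots$ be $1,3,1,3,\ldots$. Set $M_n=r_{n-1}M_n'/r_n$ and $Q_n=r_{n-1}\one_{\{M'_n=0\}}$. Then \eqref{K} holds, and the logarithms of the nonzero values of each $M_n$ generate a dense subgroup of $\R$. However, $V$ is always a power of two, so \eqref{ratio} fails.
\end{rem}

\subsection{The law of the coefficients under a large exceedance}

A continuous function $f$ on the projective space of $\R^d$ will be regarded as a function on $\R^d$, with $f(0)=0$.

\begin{thm}\label{thm:cond}
Assume $(H_1)$--$(H_4)$ and \eqref{K}, in the independent case. Let $\psi$ be a bounded measurable function of $\xi_1,\ldots,\xi_m$ for some $m$, and let $f$ be continuous on projective space. Then the limit
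\begin{equation}\label{shifted}
\E^\alpha(\psi,f):=\lim_{n\to\infty}\frac{\E\big[\psi\,f(\Pi_nx)\,|\Pi_nx|^\alpha\big]}{\E\big[|\Pi_nx|^\alpha\big]}
\end{equation}
exists uniformly in $x\in\cC\setminus\{0\}$ and does not depend on $x$. Moreover,
\begin{equation}\label{condlaw}
\lim_{u\to\infty}\frac{\E\big[\psi\,f(V)\,\one_{\{|V|>tu\}}\big]}{\Prob(|V|>u)}=t^{-\alpha}\,\E^\alpha(\psi,f),\qquad t>0.
\end{equation}
\end{thm}

Taking $f=1$, we see that the coefficients follow the $\alpha$-shifted law when conditioned on a large exceedance, and that they are asymptotically independent of the overshoot. Taking $\psi=1$, we obtain multivariate regular variation of $V$ in the nonnegative case, and of $V$ up to sign in the real case. The angular measure depends only on the laws of the matrices.

\begin{rem}
For i.i.d.\ coefficients, the results of Kesten (1973) and of Collamore and Mentemeier (2018) are sharper than ours. They give a constant in place of $L$ and require no moment of order $\beta>\alpha$. The latter paper also treats first passage times, which we do not consider. We do not know whether Theorems \ref{thm:iff} and \ref{thm:cond} extend to all Gibbs sequences.
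\end{rem}

\subsection{Structure of the paper}

Section \ref{sec:background} collects moment estimates, and Section \ref{sec:switch} develops the switching argument. Theorems \ref{thm:main}, \ref{thm:iff} and \ref{thm:cond} are proved in Sections \ref{sec:main}, \ref{sec:iff} and \ref{sec:cond}. Hypotheses $(H_1)$--$(H_3)$ are in force in all of these sections. Proposition \ref{prop:examples} is proved in Section \ref{sec:examples}.

\section{Background: decoupling and moments of matrix products}\label{sec:background}

The letter $C$ denotes finite positive constants which may change from line to line. We write $a=e^{\pm\delta}b$ to mean that $e^{-\delta}b\le a\le e^\delta b$.

By \eqref{DLR}, the conditional density $\gamma_J$ of $\xi_J$ given the remaining coordinates, taken with respect to $\mu_J$, satisfies
\begin{equation}\label{energy}
\gamma_J=e^{\pm2\Delta(0)|J|}.
\end{equation}
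If $I$ is an interval of length $n$, then the norms $\|\Phi_X\|_\infty$, over all $X$ meeting both $I$ and its complement, sum to at most $2\sum_{r=1}^n\Delta(r)$. Hence a change of the coordinates outside $I$ alters $\log\gamma_I$ by at most
\[
b_n:=8\sum_{r=1}^n\Delta(r)=o(n).
\]
Consequently, if $Y\ge0$ depends only on $\xi_I$, and $Y'\ge0$ only on the other coordinates, then
\begin{equation}\label{decouple}
\E[YY']=e^{\pm b_n}\,\E[Y]\,\E[Y'].
\end{equation}
In the independent case, $b_n=0$.

The next two lemmas give a uniform version of the quasi-multiplicativity of irreducible matrix products; cf.\ Feng (2009).

\begin{lemma}\label{lem:connect}
There is a $\kappa\in(0,1)$ such that every product $G$ of $k$ independent matrices with laws from $\cK$ satisfies
\[
\Prob\big(\|G\|\le\kappa^{-1},\ \|AGB\|\ge\kappa\|A\|\,\|B\|\big)\ge\kappa\qquad\text{for all }A,B\in\M.
\]
The same holds when $B$ is a vector in $\cC$.
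\end{lemma}

\begin{proof}
We may assume that $\|A\|=\|B\|=1$. Apply $(H_1)$ to a nonzero row of $A$ and a nonzero column of $B$. This shows that $AGB\ne0$ with positive probability. Hence, for all small $\kappa$,
\[
\Prob\big(\|G\|<\kappa^{-1},\ \|AGB\|>\kappa\big)>\kappa .
\]
The left side is lower semicontinuous in $(\nu_1,\ldots,\nu_k,A,B)$. Since these parameters range over a compact set, one $\kappa$ serves for all of them. A vector may be identified with a matrix having one nonzero column.
\end{proof}

\begin{lemma}\label{lem:moments}
For $0<s\le\beta$ and adjacent intervals $I<I'$,
\[
|\Lambda_I(s)|\le C|I|,\qquad \big|\Lambda_{I\cup I'}(s)-\Lambda_I(s)-\Lambda_{I'}(s)\big|\le b_{|I|}+C.
\]
\end{lemma}

\begin{proof}
Write $Z_I=\E\|\Pi_I\|^s$. By \eqref{energy} and $(H_3)$, adding one site at either end of an interval multiplies $Z$ by at most $C$. By \eqref{decouple}, $Z_{I\cup I'}\le e^{b_{|I|}}Z_IZ_{I'}$.

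If $|I|\ge k$, let $I^-$ be $I$ without its last $k$ sites. Integrating over these sites and using Lemma \ref{lem:connect}, \eqref{energy} and \eqref{decouple}, we obtain
\[
Z_{I\cup I'}\ge C^{-1}\E\big[\|\Pi_{I^-}\|^s\|\Pi_{I'}\|^s\big]\ge C^{-1}e^{-b_{|I|}}Z_{I^-}Z_{I'}.
\]
Since $Z_I\le CZ_{I^-}$, this proves the second estimate for $|I|\ge k$. The case $|I|=k$, together with the first observation, shows that adding at most $k$ sites on the left multiplies $Z$ by at least $C^{-1}$. This gives the first estimate, and the second for $|I|<k$.
\end{proof}

In particular, if $\{\xi_n\}$ satisfies \eqref{K}, then so does $\{\xi_{m+n}\}$ for each fixed $m\ge0$.

\begin{lemma}\label{lem:dominate}
Suppose that \eqref{defV} converges a.s. Then there is a $\delta>0$ such that
\[
\Prob(|V|\ge\delta u)\ge\delta\,\Prob(\|\Pi_n\|>u)\qquad\text{for all }n\ge0,\ u>0.
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $S_N$ in place of $V$, for all large $N$. Let $G=\Pi_{(n,n+k]}$ and $J=(n,n+k+k']$, where $k'=1$ in the nonnegative case. Fix the coordinates outside $J$. By \eqref{energy}, it is enough to show that $|S_N|\ge C^{-1}\|\Pi_n\|$ with $\mu_J$-probability at least $C^{-1}$.

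In the nonnegative case, $|S_N|\ge|\Pi_nGQ_{n+k+1}|$. By $(H_3)$ and compactness, there is an $\eps>0$ such that $\nu(|Q|>\eps)>\eps$ for all $\nu\in\cK$. Now apply Lemma \ref{lem:connect}.

In the real case, $S_N=S_{n+k}+\Pi_nGY$. Here $Y$ is the image of a fixed vector $x$ under the composition of the last $k'$ affine maps in $J$. Let $Y'$ be an independent copy of $Y$. By $(H_3)$, and by compactness of $\cK^{k'}$ and of the unit sphere in $\R^d\times\R$, there is an $\eps>0$, not depending on $x$, such that $|Y-Y'|>\eps$ with probability at least $\eps$. By Lemma \ref{lem:connect}, $|\Pi_nG(Y-Y')|\ge\kappa\eps\|\Pi_n\|$ with probability at least $\kappa\eps$. On this event, one of the two identically distributed vectors $S_{n+k}+\Pi_nGY$ and $S_{n+k}+\Pi_nGY'$ has length at least $\kappa\eps\|\Pi_n\|/2$.
\end{proof}

\section{Comparing the exceedances of two levels}\label{sec:switch}

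This section does not use \eqref{K}. Let $I$ be a finite interval, and let $z\in\cC$ be a random vector which depends only on the coordinates outside $I$. Set
\[
F=\Pi_Iz.
\]
Let $s\in[\alpha/2,\alpha]$, and assume that $\E|F|^s<\infty$. \emph{No constant in this section depends on $I$, $z$ or $s$.}

\head{The windows.} Fix $c>0$ and $0<\eta<\kappa^4/2$.

\begin{lemma}\label{lem:windows}
There are $\ell\in\N$, $p_0>0$ and a finite set $\cW\subset\M\setminus\{0\}$ with the following property. Every interval of length $\ell$ contains an interval $I_*$ such that, for some $w\in\cW$,
\[
\mu_{I_*}\big(\|c^{-i}\Pi_{I_*}-w\|<\eta\|w\|\big)\ge p_0,\qquad i=0,1.
\]
\end{lemma}

\begin{proof}
For any given sequence in $\cK^\N$, Hypothesis $(H_2)$ provides an interval and a word $w$ for which both probabilities are positive. The two events are open. Hence the probabilities stay bounded below on a neighborhood of the sequence. Finitely many such neighborhoods cover $\cK^\N$.
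\end{proof}

Choose $r$ with $4(\ell+2k)\Delta(r)\le\eta$, and let $n=\lfloor|I|/(\ell+2k+r)\rfloor$. Inside $I$ we can place intervals $J_1<\cdots<J_n$, at mutual distances at least $r$, each consisting of an interval $I_*$ as in the lemma together with the $k$ sites on either side. Let
\[
\cH_j=\sigma(\xi_m:m\notin J_j),\qquad \cG_j=\sigma(\xi_m:m\notin J_j\cup\cdots\cup J_n).
\]
Then $\cG_1\subset\cdots\subset\cG_{n+1}$, the last $\sigma$-field contains all coordinates, and $\cG_j\subset\cH_j$.

Let $\bar\gamma_j$ be the conditional density of $\xi_{J_j}$ given $\cG_j$. It is an average of $\gamma_{J_j}$ over the later windows. A change of these windows alters $\log\gamma_{J_j}$ by at most $4|J_j|\Delta(r)\le\eta$, so
\begin{equation}\label{local}
\gamma_{J_j}=e^{\pm\eta}\,\bar\gamma_j.
\end{equation}

\head{The switching weights.} Fix $j$ and write
\[
F=A\,G\,W\,G'\,x.
\]
Here $A$ is the product of the matrices in $I$ to the left of $J_j$, and $G,W,G'$ are the products over the three parts of $J_j$. The matrix $A$ is $\cG_j$-measurable, and the vector $x\in\cC$ is $\cH_j$-measurable. Let $w\in\cW$ be the matrix attached to $J_j$. For $i=0,1$, let $\pi_j^i$ be the measure $\mu_{J_j}$ conditioned on the event
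\[
\|G\|\le\kappa^{-1},\qquad\|AGw\|\ge\kappa\|A\|\,\|w\|,\qquad\|c^{-i}W-w\|<\eta\|w\|,\qquad\|G'\|\le\kappa^{-1}.
\]
By Lemmas \ref{lem:connect} and \ref{lem:windows}, this event has $\mu_{J_j}$-probability at least $\kappa^2p_0$. We write $\pi_j^i(Z)$ for the integral of a random variable $Z$ over $\xi_{J_j}$, with the other coordinates held fixed. Set
\[
\phi_j^i=\frac{1}{\bar\gamma_j}\,\frac{d\pi_j^i}{d\mu_{J_j}} .
\]
These variables are $\cG_{j+1}$-measurable and uniformly bounded. By \eqref{local}, for all $Z\ge0$,
\begin{equation}\label{phi}
\E[\phi^i_j\mid\cG_j]=1,\qquad \E[\phi_j^iZ\mid\cH_j]=e^{\pm\eta}\,\pi_j^i(Z).
\end{equation}

Next set
\[
Y=AGwG'x,\qquad T=\|A\|\,\|w\|\,|x|.
\]
Under $\pi^i_j$, the matrices $G,W,G'$ are independent, and the law of $(G,G')$ does not depend on $i$. Hence \emph{$Y$ has the same law under $\pi_j^0$ and $\pi_j^1$}. Moreover,
\begin{equation}\label{Y}
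|Y|\le\kappa^{-2}T\quad\text{and}\quad|c^{-i}F-Y|\le\eta\kappa^{-2}T\quad\pi^i_j\text{-a.s.},\qquad\pi^i_j\big(|Y|\ge\kappa^2T\big)\ge\kappa,
\end{equation}
where the last inequality is Lemma \ref{lem:connect} applied to $G'$. Finally, define
\[
D_j=\E\big[|F|^s\mid\cG_j\big],\qquad q_j^i=D_j^{-1}\,\E\big[\phi_j^i|F|^s\mid\cG_j\big],
\]
with $q^i_j=c^{is}$ on $\{D_j=0\}$.

\begin{lemma}\label{lem:q}
Let $c,\delta>0$. If $\eta$ is sufficiently small, then $q_j^1=e^{\pm\delta}c^sq_j^0$ for all $j$, and the $q^i_j$ are bounded below by a positive constant.
\end{lemma}

\begin{proof}
By \eqref{Y}, $\pi^0_j(|Y|^s)=\pi_j^1(|Y|^s)\ge\kappa^{1+2\alpha}T^s$. Also, $\pi^i_j$-a.s.,
\[
\big||c^{-i}F|^s-|Y|^s\big|\le\omega(\eta)T^s,
\]
where $\omega(\eta)\to0$ as $\eta\to0$, and $\omega$ depends only on $\kappa$ and $\alpha$. Hence, for small $\eta$, \eqref{phi} gives
\[
\E\big[\phi^i_j|F|^s\mid\cH_j\big]=e^{\pm\delta/2}\,c^{is}\,\pi_j^0(|Y|^s).
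\]
Since $\cW$ is finite, \eqref{energy} and $(H_3)$ give $\E[|F|^s\mid\cH_j]\le CT^s\le C\pi_j^0(|Y|^s)$. Both assertions follow on taking conditional expectations given $\cG_j$.
\end{proof}

A first consequence is a uniform strict convexity of the moment functions.

\begin{prop}\label{prop:convex}
There is a $\gamma_0>0$ such that, for all intervals $I$ and all $0\le h\le\alpha/2$,
\[
\Lambda_I(\alpha-h)\le(1-h/\alpha)\Lambda_I(\alpha)-\gamma_0h|I|+C.
\]
\end{prop}

\begin{proof}
By convexity, it suffices to treat $h=\alpha/2$. Take $s=\alpha$ and $c^\alpha=4$, let $z$ be a coordinate vector, and choose $\eta$ so that $q_j^1\ge3q_j^0$. Then $|q_j^i-1|\ge1/2$ for at least one $i$.

On $\{D_j>0\}$, set $\zeta=D_{j+1}/D_j$. By \eqref{phi}, $\E[\phi^i_j(\zeta-1)\mid\cG_j]=q_j^i-1$. Since $\phi^i_j$ is bounded and $\E[\zeta\mid\cG_j]=1$, the Cauchy--Schwarz inequality yields
\[
C^{-1}\le\E\big[|\zeta-1|\mid\cG_j\big]^2\le\E\big[(\sqrt\zeta-1)^2\mid\cG_j\big]\,\E\big[(\sqrt\zeta+1)^2\mid\cG_j\big]\le8\big(1-\E[\sqrt\zeta\mid\cG_j]\big).
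\]
Thus $\E\sqrt{D_{j+1}}\le\theta\,\E\sqrt{D_j}$ for a constant $\theta<1$. As $D_{n+1}=|F|^\alpha$, we obtain
\[
\E|\Pi_Iz|^{\alpha/2}\le\theta^n\big(\E\|\Pi_I\|^\alpha\big)^{1/2}.
\]
Now sum over the coordinate vectors $z$.
\end{proof}

We now come to the central estimate. It is essential that the factor $2/\kappa$ below depends neither on $c$ nor on $R$.

\begin{prop}\label{prop:compare}
Let $f:\R^d\to[0,1]$ be a Lipschitz function which vanishes on the unit ball, and let $c>0$, $R\ge1$, $\eps>0$. Then there are $\gamma>0$ and $C$ such that, for all $u>0$,
\[
\Big|c^s\,\E f\Big(\frac F{cu}\Big)-\E f\Big(\frac Fu\Big)\Big|\le\eps\,\Prob\Big(|F|>\frac u2\Big)+\frac2\kappa\,\Prob(|F|>Ru)+Ce^{-\gamma|I|}u^{-s}\,\E|F|^s.
\]
\end{prop}

\begin{proof}
Let $\delta>0$ be small. Choose $\eta\le\delta$ so that Lemma \ref{lem:q} applies, and so that $\eta':=2R\eta\kappa^{-4}$ satisfies $\eta'\le1/4$ and $2\eta'\operatorname{Lip}(f)\le\delta$. We may assume that $\E|F|^s>0$. We may also assume that $n\ge1$, since otherwise the claim follows from Markov's inequality.

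\Step1 We show that, for every $j$ and every configuration outside $J_j$,
\begin{equation}\label{one}
\Big|\pi_j^1\Big(f\Big(\frac F{cu}\Big)\Big)-\pi_j^0\Big(f\Big(\frac Fu\Big)\Big)\Big|\le\delta\,\pi_j^0\Big(|F|>\frac u2\Big)+\frac1\kappa\,\pi_j^0(|F|>Ru).
\end{equation}
Suppose first that $T\le2Ru/\kappa^2$. Then $|c^{-i}F-Y|\le\eta'u$ under $\pi_j^i$, by \eqref{Y}. Hence
\[
\big|f(c^{-i}F/u)-f(Y/u)\big|\le\tfrac12\delta\,\one_{\{|Y|>3u/4\}}.
\]
The law of $Y$ does not depend on $i$, and $\pi_j^0(|Y|>3u/4)\le\pi^0_j(|F|>u/2)$. So \eqref{one} holds in this case.

Suppose next that $T>2Ru/\kappa^2$. By \eqref{Y}, $|F|\ge\kappa^2T/2>Ru$ with $\pi_j^0$-probability at least $\kappa$. The right side of \eqref{one} is then at least one, and the left side is at most one.

\Step2 We average over the windows. Let $\widehat\Prob$ be the probability measure with density $|F|^s/\E|F|^s$, and set
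\[
a_j^i=\phi_j^i/q_j^i,\qquad\bar a^i=\frac1n\sum_{j=1}^na_j^i.
\]
The $a^i_j$ are $\cG_{j+1}$-measurable, and they are uniformly bounded by Lemma \ref{lem:q}. By the definition of $q^i_j$, we have $\widehat\E[a_j^i\mid\cG_j]=1$. Let $\Omega$ be the event that $\bar a^i\notin[e^{-\delta},e^\delta]$ for some $i$. Azuma's inequality gives $\widehat\Prob(\Omega)\le Ce^{-\gamma|I|}$. With $v=\min\{c,1/2\}\,u$, it follows that
\[
\Prob\big(\Omega\cap\{|F|>v\}\big)\le v^{-s}\,\E|F|^s\,\widehat\Prob(\Omega)\le C\mathcal E,\qquad\text{where}\quad\mathcal E:=e^{-\gamma|I|}u^{-s}\,\E|F|^s.
\]
Thus $\E[\bar a^iZ]=e^{\pm\delta}\E[Z]+O(\mathcal E)$ whenever $0\le Z\le\one_{\{|F|>v\}}$. On the other hand, $q^i_j$ is $\cH_j$-measurable, so \eqref{phi} and Lemma \ref{lem:q} give
\[
\E[a^i_jZ]=e^{\pm2\delta}c^{-is}\,\E\big[\pi_j^i(Z)/q_j^0\big].
\]
Combining these relations, we find that for all such $Z$,
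\begin{equation}\label{average}
\frac1n\sum_{j=1}^n\E\Big[\frac{\pi_j^i(Z)}{q_j^0}\Big]=e^{\pm3\delta}c^{is}\,\E[Z]+O(\mathcal E).
\end{equation}

\Step3 Divide \eqref{one} by $q_j^0$, take expectations, average over $j$, and apply \eqref{average} to each of the four terms. Since $\E f(F/u)\le\Prob(|F|>u/2)$, the result is
\[
\Big|c^s\E f\Big(\frac F{cu}\Big)-\E f\Big(\frac Fu\Big)\Big|\le\big(e^{6\delta}-1+\delta e^{6\delta}\big)\Prob\Big(|F|>\frac u2\Big)+\frac{e^{6\delta}}\kappa\Prob(|F|>Ru)+O(\mathcal E).
\]
For small $\delta$, this is the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

From now on we write $p(u)=\Prob(|V|>u)$ and $p_m(u)=\Prob(|V^{(m)}|>u)$. We also write $Z_I=\E\|\Pi_I\|^\alpha$ and $Z_n=Z_{(0,n]}$. We first determine the tail on the logarithmic scale.

\begin{lemma}\label{lem:log}
Assume \eqref{K}. Then $\bar V:=\sum_{n\ge1}\|\Pi_{n-1}\|\,|Q_n|$ has finite moments of all orders $s<\alpha$, and $p(u)=u^{-\alpha+o(1)}$.
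\end{lemma}

\begin{proof}
Let $s\in[\alpha/2,\alpha)$. By \eqref{K} and Proposition \ref{prop:convex}, $\E\|\Pi_n\|^s$ decays exponentially. By \eqref{energy} and $(H_3)$, so does $\E[\|\Pi_{n-1}\|^s|Q_n|^s]$. Hence $\E\bar V^s<\infty$, and $p(u)\le u^{-\alpha+o(1)}$.

For the lower bound, let $\tau=\min\{n:\|\Pi_n\|>u\}$ and $N=\lceil K\log u\rceil$. If $K$ is large enough, then for large $u$,
\[
\E\big[\|\Pi_N\|^\alpha;\,\tau>N\big]\le u^{\alpha/2}\,\E\|\Pi_N\|^{\alpha/2}\le u^{-1}.
\]
By \eqref{K} and Lemma \ref{lem:moments}, the quantities $Z_n$, $Z_{(n,N]}$ and $e^{b_n}$ all equal $u^{o(1)}$, uniformly in $n\le N$. Hence \eqref{decouple} gives
\[
u^{o(1)}=Z_N\le u^{-1}+u^{o(1)}\sum_{n=1}^N\E\big[\|\Pi_n\|^\alpha;\,\tau=n\big].
\]
Let $\eps>0$, and distinguish whether or not $\|M_n\|\le u^\eps$. By \eqref{energy} and $(H_3)$,
\[
\E\big[\|\Pi_n\|^\alpha;\,\tau=n\big]\le u^{\alpha+\alpha\eps}\,\Prob(\|\Pi_n\|>u)+CZ_{n-1}u^{-\eps(\beta-\alpha)}.
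\]
It follows that $\max_{n\le N}\Prob(\|\Pi_n\|>u)\ge u^{-\alpha-\alpha\eps+o(1)}$. Now apply Lemma \ref{lem:dominate} and let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:log}, the series $V$ and all the series $V^{(m)}$ converge absolutely a.s.

\Step1 Let $f,c,R,\eps$ be as in Proposition \ref{prop:compare}. We claim that, for all large $u$,
\begin{equation}\label{key}
\Big|c^\alpha\,\E f\Big(\frac V{cu}\Big)-\E f\Big(\frac Vu\Big)\Big|\le\eps\,p(u/3)+\frac3\kappa\,p(Ru).
\end{equation}
Choose $\theta\in(0,1)$ with $(1-\theta)\beta>\alpha$, and let $N=\lfloor\delta\log u\rfloor$. By \eqref{energy} and $(H_3)$, $\E|S_N|^\beta\le C^N$. If $\delta>0$ is small, then Markov's inequality and Lemma \ref{lem:log} give
\begin{equation}\label{small}
\Prob\big(|S_N|>u^{1-\theta}\big)=o(p(u)).
\end{equation}

Apply Proposition \ref{prop:compare}, with $2R$ and $\eps/4$ in place of $R$ and $\eps$, to
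\[
F=\Pi_NV^{(N)}=V-S_N.
\]
The resulting constant $\gamma$ does not depend on $s$. We may therefore fix $s<\alpha$ such that $s+\gamma\delta>\alpha$ and $|c^{\alpha-s}-1|\le\min\{\eps,1\}/4$. Since $|F|\le\bar V$, Lemma \ref{lem:log} shows that $e^{-\gamma N}u^{-s}\E|F|^s=o(p(u))$. After multiplying by $c^{\alpha-s}$, we obtain
\[
\Big|c^\alpha\,\E f\Big(\frac F{cu}\Big)-\E f\Big(\frac Fu\Big)\Big|\le\frac{3\eps}4\,\Prob\Big(|F|>\frac u2\Big)+\frac3\kappa\,\Prob(|F|>2Ru)+o(p(u)).
\]
By \eqref{small}, the two probabilities on the right are at most $p(u/3)+o(p(u))$ and $p(Ru)+o(p(u))$, respectively. Moreover,
\[
\Big|\E f\Big(\frac V{cu}\Big)-\E f\Big(\frac F{cu}\Big)\Big|\le Cu^{-\theta}p(cu/2)+\Prob\big(|S_N|>u^{1-\theta}\big)=o(p(u)),
\]
and the same holds with $1$ in place of $c$. This proves \eqref{key}.

\Step2 In \eqref{key}, take $R=\eps=1$ and a function $f$ equal to one on $\{|x|\ge2\}$. Then $c^\alpha p(2cu)\le(2+3/\kappa)p(u/3)$ for large $u$. Since $c$ is arbitrary,
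\begin{equation}\label{ORV}
\limsup_{u\to\infty}\frac{p(tu)}{p(u)}\le6^\alpha(2+3/\kappa)\,t^{-\alpha}\qquad\text{for all }t>0.
\end{equation}
Thus the measures $\mathfrak m_u=\Prob(V/u\in\cdot)/p(u)$ are, as $u\to\infty$, bounded outside each neighborhood of the origin and tight at infinity. So every sequence of levels has a subsequence along which they converge.

Now divide \eqref{key} by $p(u)$. Let $u\to\infty$, and then let $\eps\to0$ and $R\to\infty$. By \eqref{ORV}, every limit point $\mathfrak m$ satisfies
\[
c^\alpha\int f(x/c)\,\mathfrak m(dx)=\int f(x)\,\mathfrak m(dx).
\]
If $f$ vanishes only on the ball of radius $\rho$, the same conclusion follows by applying \eqref{key} to $f(\rho\,\cdot)$ at level $\rho u$. Hence $\mathfrak m$ is $\alpha$-homogeneous. In particular, it gives no mass to spheres about the origin. Therefore $\mathfrak m(|x|>1)=1$, and $p(tu)/p(u)\to\mathfrak m(|x|>t)=t^{-\alpha}$ along the subsequence. This proves \eqref{ratio}.

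\Step3 By the preceding steps, each $p_m$ is also regularly varying with index $-\alpha$. Potter's bounds (Bingham, Goldie and Teugels 1987, Theorem 1.5.6) then give, for a constant depending on $m$,
\begin{equation}\label{potter}
p_m(u/t)\le C(1+t^\beta)\,p_m(u),\qquad u\ge1,\ t>0.
\end{equation}
Write $V=S_k+\Pi_kV^{(k)}$, and note that $\Prob(|S_k|>u)=O(u^{-\beta})$. From \eqref{energy} and \eqref{potter}, we get $p(u)\le Cp_k(u)$. For a unit vector $y\in\cC$, Lemma \ref{lem:connect} with $A=yy^\top$ and \eqref{energy} give
\[
\Prob(|\langle y,V\rangle|>u)\ge C^{-1}p_k(2u/\kappa)-\Prob(|S_k|>u)\ge C^{-1}p(u)
\]
for large $u$. Hence every limit point $\mathfrak m$ gives positive mass to $\{|\langle y,x\rangle|>1\}$; by homogeneity, the boundary of this set is $\mathfrak m$-null. The regular variation of $\Prob(|\langle y,V\rangle|>u)$ now follows from the homogeneity of $\mathfrak m$.
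\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (i), \eqref{decouple} and stationarity give $\Lambda_{m+n}(s)\le\Lambda_m(s)+b_m+\Lambda_n(s)$. Hence $\limsup_n\Lambda_n(s)/n\le(\Lambda_m(s)+b_m)/m$ for every $m$. Since $b_m=o(m)$, the limit exists. In (ii), the family $\Lambda_I(s)$ is subadditive and bounded by $C|I|$, so Kingman's subadditive ergodic theorem applies.
\end{proof}

\section{Proof of Theorem \ref{thm:iff}}\label{sec:iff}

Theorem \ref{thm:main} shows that (i) implies (ii), and (ii) implies (iii) because $\log L(u)=o(\log u)$ for slowly varying $L$. To prove that (i) follows from (iii), we need to know that $\Lambda_m/m$ cannot develop a corner at $\alpha$. This is where independence is used.

\begin{lemma}\label{lem:smooth}
In the independent case, for every $\eps>0$ there are arbitrarily small $h>0$ such that
\[
\Lambda_m(\alpha+h)+\Lambda_m(\alpha-h)-2\Lambda_m(\alpha)\le\eps hm+O(1)\qquad\text{as }m\to\infty.
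\]
\end{lemma}

\begin{proof}
For an interval $J$, let $\widehat\Prob_J$ be the law with density $\|\Pi_J\|^\alpha/Z_J$ with respect to $\mu_J$, and set $X_J=\log\|\Pi_J\|$.

\Step1 By submultiplicativity and Lemma \ref{lem:moments}, the marginal of $\widehat\Prob_J$ on a subinterval $I$ is at most $C\,\widehat\Prob_I$. Suppose that $J$ consists of an interval $J_1$, followed by $k$ sites, followed by an interval $J_2$. By Lemma \ref{lem:connect}, the joint law of $(\xi_{J_1},\xi_{J_2})$ under $\widehat\Prob_J$ is at least $C^{-1}\widehat\Prob_{J_1}\otimes\widehat\Prob_{J_2}$. It is therefore at least $\delta$ times the product of its own marginals, for a constant $\delta\in(0,1)$. The remainder is $1-\delta$ times a coupling of the same marginals. Hence a function of $\xi_{J_1}$ and a function of $\xi_{J_2}$ have correlation at most $1-\delta$.

\Step2 We use the doubling argument familiar from $\rho$-mixing sequences (Ibragimov 1975). Let $v(\ell)$ be the supremum of the standard deviations of $X_I$ under $\widehat\Prob_J$, over all intervals $I\subset J$ with $|I|=\ell$. For small $|h|$,
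\[
\log\widehat\E_I\big[e^{hX_I}\big]=\Lambda_I(\alpha+h)-\Lambda_I(\alpha).
\]
So Lemma \ref{lem:moments} shows that $X_I$ is bounded in $L^2(\widehat\Prob_J)$ for each fixed $\ell$.

Let $I$ be the union of consecutive intervals $I_1,I_0,I_2$ of lengths $\ell,k,\ell$. Then $D:=X_{I_1}+X_{I_0}+X_{I_2}-X_I$ is nonnegative, and
\[
\widehat\E_I\big[e^{\alpha D}\big]\le Z_{I_1}Z_{I_0}Z_{I_2}/Z_I\le C.
\]
Thus $X_I-X_{I_1}-X_{I_2}$ is bounded in $L^2(\widehat\Prob_J)$, uniformly in $\ell$. By Step 1,
\[
v(2\ell+k)\le\sqrt{4-2\delta}\;v(\ell)+C.
\]
Hence $v(\ell)/\ell\to0$ along the sequence given by $\ell_0=1$, $\ell_{j+1}=2\ell_j+k$.

\Step3 Fix $K>0$. Let $|I|=\ell$, with $\ell$ in this sequence, and let $h=K/\ell$. If $X,X'$ are independent copies of $X_I$ under $\widehat\Prob_I$, then
\begin{equation}\label{second}
\Lambda_I(\alpha+h)+\Lambda_I(\alpha-h)-2\Lambda_I(\alpha)=\log\E\big[e^{h(X-X')}\big].
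\end{equation}
By Step 2, $h(X-X')\to0$ in $L^2$ as $\ell\to\infty$, uniformly in $I$. The convex function $\Lambda_I$ is bounded by $C\ell$ on $(0,\beta]$, so it is $C\ell$-Lipschitz near $\alpha$. Hence $\E[e^{2h(X-X')}]\le e^{CK}$ for large $\ell$. By uniform integrability, \eqref{second} is at most $1$ for all $I$ once $\ell$ is large.

Cut $(0,m]$ into intervals of length $\ell$ and a shorter remainder. By Lemma \ref{lem:moments}, the second difference of $\Lambda_m$ is at most $Cm/\ell+O(1)=(C/K)hm+O(1)$, where $C$ depends neither on $K$ nor on $\ell$. Now take $K=C/\eps$.
\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
\Step1 By (iii) and Lemma \ref{lem:dominate}, $\sup_n\Lambda_n(s)<\infty$ for each $s<\alpha$. Interpolate between $s$ and $\beta$, use $\Lambda_n(\beta)\le Cn$, and let $s\uparrow\alpha$. This gives
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\Lambda_n(\alpha)/n\le0.
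\end{equation}
By Proposition \ref{prop:convex}, $\E\|\Pi_n\|^{\alpha/2}$ then decays exponentially.

\Step2 Let $t\to\infty$ through the integers. If $K$ is large, then the sum $\sum_{n>Kt}\|\Pi_n\|\,|Q_{n+1}|$ exceeds $1$ with probability $O(e^{-2\alpha t})$. Since $p(e^t)=e^{-\alpha t+o(t)}$, there is an index $n(t)\le Kt$ such that
\[
\Prob\big(\|\Pi_{n(t)}\|\,|Q_{n(t)+1}|>e^t/t^2\big)\ge e^{-\alpha t+o(t)}.
\]
By Markov's inequality,
\begin{equation}\label{cheb}
\Lambda_{n(t)}(s)\ge(s-\alpha)t+o(t),\qquad0<s\le\beta.
\end{equation}
With $s=\beta$, this gives $n(t)\ge t/C$ for large $t$. With $s=\alpha$ and \eqref{limsup}, it gives $\Lambda_{n(t)}(\alpha)=o(t)$.

\Step3 We show that $n(t)$ has no large upward jumps. Suppose that $m:=n(t)<m':=n(t+1)$, and let $I=(m,m']$. Then $\Lambda_I(\alpha)=o(t)$ by Lemma \ref{lem:moments}. For a fixed small $h>0$, Proposition \ref{prop:convex} yields $\Lambda_I(\alpha-h)\le-\gamma_0h|I|+o(t)$. By subadditivity and \eqref{cheb},
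\begin{align*}
\Lambda_m(\alpha-h)&\ge\Lambda_{m'}(\alpha-h)-\Lambda_I(\alpha-h)\ge-ht+\gamma_0h|I|+o(t),\\
\Lambda_m(\alpha+h)&\ge ht+o(t).
\end{align*}
Add these inequalities, with $h$ chosen as in Lemma \ref{lem:smooth}. We obtain $\gamma_0|I|\le\eps Kt+o(t)$. Since $\eps$ is arbitrary, $(n(t+1)-n(t))^+=o(t)$.

Finally, for large $n$, let $t$ be the largest integer with $n(t)\le n$. Then $t\to\infty$, $t\le Cn$, and $0<n(t+1)-n=o(n)$. Hence
\[
\Lambda_n(\alpha)\ge\Lambda_{n(t+1)}(\alpha)-C\big(n(t+1)-n\big)=o(n).
\]
Together with \eqref{limsup}, this is \eqref{K}.
\end{proof}

\section{Identifying the conditioned law}\label{sec:cond}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
For $n\ge\max\{m,k\}$ and nonzero $x\in\cC$, let $e_n(x)=\E|\Pi_nx|^\alpha$, and let $g_n(x)$ be the ratio in \eqref{shifted}. Note that $g_n(x)$ depends only on the line through $x$.

\Step1 By Lemma \ref{lem:connect},
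\begin{equation}\label{en}
C^{-1}Z_n|x|^\alpha\le e_n(x)\le Z_n|x|^\alpha.
\end{equation}
The functions $|v|^\alpha$ and $f(v)|v|^\alpha$ are homogeneous of degree $\alpha$ and uniformly continuous on the unit ball. For unit vectors $x,x'$, their values at $\Pi_nx$ and $\Pi_nx'$ therefore differ by at most $\|\Pi_n\|^\alpha$ times a fixed modulus of continuity evaluated at $|x-x'|$. By \eqref{en}, the functions $g_n$ are uniformly bounded and have a common modulus of continuity $\omega$ in the projective metric.

By independence, for $n'>n$,
\begin{equation}\label{avg}
g_{n'}(x)=\frac{\E[e_n(v)g_n(v)]}{\E[e_n(v)]},\qquad\text{where }v=\Pi_{(n,n']}x,
\end{equation}
and the integrands are zero when $v=0$. Hence $\max g_n$ decreases and $\min g_n$ increases with $n$. To prove \eqref{shifted}, we must show that their limits agree.

\Step2 Fix a small $\eta>0$. Use $(H_4)$ and the compactness argument of Lemma \ref{lem:windows}. For infinitely many $n$, we obtain an interval $I$ of bounded length starting at $n+1$, and a matrix $w$ from a fixed finite set, such that
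\[
\sigma_2(w)<\eta\|w\|,\qquad\Prob\big(\|\Pi_I-w\|<\eta\|w\|\big)\ge p_0>0.
\]
Let $G$ be the product over the $k$ sites following $I$, and let $n'$ be the last of these sites. Let $a$ be a longest column of $w$.

For any unit vector $x\in\cC$, with probability at least $p_0\kappa$, we have
\[
\|\Pi_I-w\|<\eta\|w\|,\qquad\|G\|\le\kappa^{-1},\qquad|wGx|\ge\kappa\|w\|.
\]
On this event, $v=\Pi_IGx$ has length at least $\kappa\|w\|/2$. Its line is within distance $C_0\eta$ of the line through $a$, where $C_0$ depends only on $\kappa$ and $d$, because both lines are close to the top singular direction of $w$. By \eqref{en}, this event carries weight at least $\delta$ in the average \eqref{avg}, where $\delta>0$ does not depend on $n$ or $x$. Thus
\[
\max g_{n'}\le\max g_n-\delta\big(\max g_n-g_n(a)-\omega(C_0\eta)\big)^+.
\]
Since $\max g_n$ converges, $\max g_n\le g_n(a)+\omega(C_0\eta)+o(1)$ along these $n$. In the same way, $\min g_n\ge g_n(a)-\omega(C_0\eta)+o(1)$. Letting $\eta\to0$, we conclude that $g_n$ converges uniformly to a constant.

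\Step3 Fix $n$, and write $V=S_n+\Pi_nV^{(n)}$, where $V^{(n)}$ is independent of $\xi_1,\ldots,\xi_n$. By Theorem \ref{thm:main}, every sequence of levels has a subsequence along which $\Prob(V^{(n)}/u\in\cdot)/p_n(u)$ converges. In polar coordinates, the limit is $\alpha r^{-\alpha-1}dr\,\vartheta(dx)$, for a probability measure $\vartheta$ on the unit vectors of $\cC$. It gives no mass to the sets $\{y:|By|=t\}$, where $B$ is a matrix and $t>0$. Hence, along the subsequence,
\[
\frac{\E\big[f(V)\one_{\{|V|>tu\}}\mid\xi_1,\ldots,\xi_n\big]}{p_n(u)}\longrightarrow t^{-\alpha}\int f(\Pi_nx)\,|\Pi_nx|^\alpha\,\vartheta(dx).
\]
By \eqref{potter}, and since $u^\beta p_n(u)\to\infty$, the left side is bounded in absolute value by $C(1+\|\Pi_n\|^\beta+|S_n|^\beta)$. We may therefore multiply by $\psi$ and take expectations. Dividing by the same relation for $\psi=f=t=1$, we find that the ratio in \eqref{condlaw} converges along the subsequence to
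\[
t^{-\alpha}\,\frac{\int g_ne_n\,d\vartheta}{\int e_n\,d\vartheta}\ \in\ \big[t^{-\alpha}\min g_n,\ t^{-\alpha}\max g_n\big].
\]
Thus all limit points of that ratio lie in this interval. Now let $n\to\infty$.
\end{proof}

\section{Verifying the hypotheses}\label{sec:examples}

It remains to prove Proposition \ref{prop:examples}. We shall use the following property of supports: if $\nu_j\to\nu$, then every letter of $\nu$ is a limit of letters of $\nu_j$. In case (a), we regard $k_0$ consecutive indices as one site, and we admit as its letters only the invertible elements of $\Sigma$. The property just stated is preserved, since invertibility is an open condition.

\head{Irreducibility.} Hypothesis $(H_1)$ is clear in cases (b), (c) and (d). In case (a), it is contained in the following lemma.

\begin{lemma}\label{lem:full}
Assume {\rm(a)}. For any $d^4$ consecutive sites, there are a finite set $\mathcal F$ of words on these sites, invertible matrices $g,g'$, and a strongly irreducible group $H$ containing a proximal element, such that:
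\begin{itemize}
\item[\rm(i)] every quadratic form on matrices which vanishes on $\mathcal F$ also vanishes on $gHg'$;
\item[\rm(ii)] for any nonzero vectors $x,y,x',y'$, some $w\in\mathcal F$ has $\langle y,wx\rangle\langle y',wx'\rangle\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W_i$ be the linear span of the tensors $w\otimes w$, where $w$ is a word on the last $i$ sites. Then $W_{i+1}$ is the sum of the spaces $(a\otimes a)W_i$ over the letters $a$ of the preceding site. Since $1=\dim W_0\le\dim W_1\le\cdots\le d^4$, we have $\dim W_{i+1}=\dim W_i$ for some $i<d^4$. For this $i$, the space $(a\otimes a)W_i$ does not depend on $a$. So $W_i$ is invariant under the group $H$ generated by the matrices $a^{-1}a'$.

Let $g'$ be a word on the last $i$ sites, and let $g$ be a word on the other sites. Then $(ghg')\otimes(ghg')\in W_{d^4}$ for all $h\in H$. Thus (i) holds for any finite $\mathcal F$ whose tensor squares span $W_{d^4}$.

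The identity component of $H$ in the Zariski topology has finite index, so it acts irreducibly. Hence neither factor in (ii), evaluated at $w=ghg'$, vanishes identically on this component. The component is Zariski irreducible, so the product does not vanish identically either. Now (ii) follows from (i).
\end{proof}

\head{Attainable families.} Fix a sequence of laws. Call a finite family $(A_i)$ in $\M$ \emph{attainable} if $A_i=\lim_jt_jw_{ij}$ for all $i$, where $t_j>0$, the $w_{ij}$ are words on an interval $I_j$, and $\min I_j\to\infty$. Limits, subfamilies and positive multiples of attainable families are attainable. A \emph{limit sequence} is a limit point of the shifts of the given sequence. Finitely many words of a limit sequence on a common interval form an attainable family.

Attainable families can be concatenated:
\begin{itemize}
\item[$(*)$] If $(A_i)$ and $(B_l)$ are attainable, and $A,B\in\M$ are nonzero, then there is a $U\in\M$ such that $AUB\neq0$ and $(A_iUB_l)_{i,l}$ is attainable.
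\end{itemize}
To see this, choose the intervals for the second family to the right of those for the first, leaving gaps of at least $2k$ sites. The compactness argument of Lemma \ref{lem:connect}, applied to the admitted letters, gives on any $k$ sites a word $g$ with $\|g\|\le\kappa^{-1}$ and $\|A'gB'\|\ge\kappa\|A'\|\,\|B'\|$, for any prescribed $A',B'\in\M$. In particular, every interval carries a nonzero word. We can therefore fill the $j$th gap with a word $u_j=gvg'$, where $v\ne0$ and
\[
\|Au_jB\|\ge\kappa^2\|A\|\,\|v\|\,\|B\|\ge\kappa^4\|A\|\,\|u_j\|\,\|B\|.
\]
Any limit point $U$ of $u_j/\|u_j\|$ has the required properties.

Let $\Gamma$ be the set of real $c\ne0$ such that $(A,cA)$ is attainable for some $A\ne0$. By $(*)$, $\Gamma$ is a multiplicative group. It is closed in $\R\setminus\{0\}$, since we may normalize $\|A\|=1$. To prove $(H_2)$ and $(H_4)$, it suffices to show that $\Gamma\supset(0,\infty)$ and that some matrix of rank one is attainable.

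Suppose that a rank-one matrix $P=ab^\top$ is attainable. Applying $(*)$ twice to an attainable family $(A_i)$, we obtain an attainable family $PUA_iU'P=\langle U^\top b,A_iU'a\rangle P$, where $PU\neq0$ and $U'P\ne0$. Hence, in this situation:
\begin{itemize}
\item[$(**)$] For every attainable family $(A_i)$, there are unit vectors $x,y\in\cC$ such that all quotients of nonzero numbers $\langle y,A_ix\rangle$ belong to $\Gamma$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:examples} in cases {\rm(b)--(d)}]
In case (d), $(H_4)$ is trivial. The group $\Gamma$ contains $(g'/g)^2$ for all nonzero letters $g,g'$ of a limit law, and so $\Gamma\supset(0,\infty)$.

In case (c), let $g,g'$ be as in the statement, with Perron projections $P,P'$. Then
\[
\big(\varrho(g)\varrho(g')\big)^{-n}\big(g^{n+1}g'^{\,n},\ g^ng'^{\,n+1}\big)\longrightarrow\big(\varrho(g)PP',\ \varrho(g')PP'\big).
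\]
So the rank-one matrix $PP'$ is attainable, and $\varrho(g')/\varrho(g)\in\Gamma$.

In case (b), by compactness, every $\Sigma$ contains a matrix with entries in a fixed interval $[C^{-1},C]$. Such matrices contract the Hilbert metric uniformly (Birkhoff 1957), so a rank-one matrix is attainable. Now take a set $\Sigma$ belonging to a limit sequence, and let $\eps>0$. By connectedness, there are strictly positive $A_0,\ldots,A_m\in\Sigma$ such that $A_m-A_0$ is strictly positive and $A_{i+1}=e^{\pm\eps}A_i$ entrywise. By $(**)$, $\Gamma$ contains the numbers $\langle y,A_{i+1}x\rangle/\langle y,A_ix\rangle$. They lie in $[e^{-\eps},e^\eps]$, and they are not all equal to one. Since $\eps$ is arbitrary and $\Gamma$ is closed, $\Gamma\supset(0,\infty)$.
\end{proof}

In case (a), we adapt two ideas from the i.i.d.\ theory. The first is that contraction is detected by algebraic conditions (Goldsheid and Margulis 1989). The second is that non-arithmeticity can be read from cross-ratios (Benoist 2000; Guivarc'h and Urban 2005).

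\begin{proof}[Proof of Proposition \ref{prop:examples} in case {\rm(a)}]
\Step1 Let $r$ be the smallest rank of a nonzero attainable matrix. We show that $r=1$. The attainable matrices of norm one form a compact set, so $\sigma_r$ is bounded below on this set.

Apply Lemma \ref{lem:full} to $d^4$ sites of a limit sequence. Use $(*)$ on both sides of $\mathcal F$ with an attainable matrix of rank $r$. We obtain nonzero matrices $A,B$ of rank at most $r$ such that $(AwB)_{w\in\mathcal F}$ is attainable. Let $E$ be the set of its nonzero members; it is nonempty by Lemma \ref{lem:full}(ii). By minimality of $r$, the matrices $A$ and $B$ have rank $r$, and each $e\in E$ induces an isomorphism from $\R^d/\ker B$ onto $\operatorname{Im}A$.

Repeated use of $(*)$ gives matrices $U_1,U_2,\ldots$ such that, for every $N$, the products
\[
e_NU_{N-1}e_{N-1}\cdots U_1e_1,\qquad e_1,\ldots,e_N\in E,
\]
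form an attainable family with a nonzero member. This member has rank $r$. Hence each $U_i$ induces an isomorphism from $\operatorname{Im}A$ onto $\R^d/\ker B$, and all of the products are nonzero. As isomorphisms from $\R^d/\ker B$ onto $\operatorname{Im}A$, they have uniformly bounded condition numbers.

Let $\mathcal S$ be the symmetric space of Euclidean structures on $\operatorname{Im}A$, taken up to scaling. It is complete, simply connected and nonpositively curved, and linear isomorphisms act on it by isometries. Let $\Omega_N\subset\mathcal S$ be the set of images, under the above products, of a fixed structure on $\R^d/\ker B$. These finite sets lie in a common bounded set, and
\[
\Omega_{N+1}=\bigcup_{e\in E}eU_N\Omega_N.
\]
Let $z_N$ and $\rho_N$ be the center and radius of the smallest ball containing $\Omega_N$. Then $\rho_N$ is nondecreasing and bounded. Every point of $eU_N\Omega_N$ is within $\rho_N$ of $eU_Nz_N$ and within $\rho_{N+1}$ of $z_{N+1}$. Some such point is at distance at least $\rho_N$ from the midpoint of these two centers. The midpoint inequality of nonpositive curvature therefore gives
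\[
\rho_N^2\le\tfrac12\rho_N^2+\tfrac12\rho_{N+1}^2-\tfrac14\operatorname{dist}(eU_Nz_N,z_{N+1})^2.
\]
Thus $\operatorname{dist}(eU_Nz_N,z_{N+1})\to0$ for every $e\in E$. If $z$ is a limit point of $\{z_N\}$, it follows that $e^{-1}z$ does not depend on $e\in E$.

With respect to the structures $e^{-1}z$ and $z$, every $AwB$ with $w\in\mathcal F$ is thus a scalar multiple of an isometry. This property is expressed by the vanishing of quadratic forms in $w$. By Lemma \ref{lem:full}(i), it holds for all $w$ in the closure of $\R\,gHg'$. This closure contains $ghPh'g'$ for all $h,h'\in H$, where $P$ is the leading spectral projection of a proximal element of $H$. By irreducibility, we may choose $h,h'$ so that $AghPh'g'B\ne0$. This matrix has rank one and is a multiple of an isometry between $r$-dimensional spaces. Hence $r=1$.

\Step2 We show that $\Gamma\supset(0,\infty)$. Step 1 applies to every sequence, and in particular to a limit sequence. So this limit sequence has invertible words $w_j$, on intervals tending to infinity, with $w_j/\|w_j\|\to ab^\top$ for some nonzero $a,b$.

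Pass to a subsequence along which the laws on the $d^4$ sites before and after the interval of $w_j$ converge. Let $\{g_i\}$ and $\{g'_l\}$ be the sets given by Lemma \ref{lem:full} for the two limits. Choose words $g_{ij}\to g_i$ and $g'_{lj}\to g'_l$ on these sites. For each $j$, the family $(g_{ij}w_jg'_{lj})_{i,l}$ is attainable for the original sequence. By $(**)$, there are unit vectors $x_j,y_j$ such that all quotients of nonzero numbers
\[
c^{\,j}_{il}=\big\langle g_{ij}^\top y_j,\ w_j\,g'_{lj}x_j\big\rangle
\]
with the same $j$ belong to $\Gamma$. We may assume that $x_j\to x$ and $y_j\to y$.

By Lemma \ref{lem:full}(ii), the vectors $g_i^\top y$ do not lie in a union of two hyperplanes. So those which are not orthogonal to $a$ contain a basis of $\R^d$. Likewise, the vectors $g'_lx$ which are not orthogonal to $b$ contain a basis. Keep only the indices of these two bases, and relabel them $1,\ldots,d$.

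For large $j$, the matrix $(c^{\,j}_{il})$ is invertible, since $w_j$ is. Moreover,
\[
c^{\,j}_{il}/\|w_j\|\longrightarrow\langle g_i^\top y,a\rangle\,\langle b,g_l'x\rangle\ne0.
\]
Hence the cross-ratios $c^{\,j}_{11}c^{\,j}_{il}/(c^{\,j}_{1l}c^{\,j}_{i1})$ belong to $\Gamma$ and tend to one. For a fixed large $j$, they are not all equal to one, because the matrix has rank $d\ge2$. Thus the closed group $\Gamma$ contains numbers different from one and arbitrarily close to one. It follows that $\Gamma\supset(0,\infty)$.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}
\item Alsmeyer, G. and A. Behme (2026). Tail behavior of Markov-modulated generalized Ornstein--Uhlenbeck processes. arXiv:2601.09314.
\item Alsmeyer, G. and S. Mentemeier (2012). Tail behaviour of stationary solutions of random difference equations: the case of regular matrices. {\it J. Difference Equ. Appl.} 18.
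\item Benoist, Y. (2000). Propri\'et\'es asymptotiques des groupes lin\'eaires II. {\it Adv. Stud. Pure Math.} 26.
\item Bingham, N. H., C. M. Goldie and J. L. Teugels (1987). {\it Regular Variation}. Cambridge University Press.
\item Birkhoff, G. (1957). Extensions of Jentzsch's theorem. {\it Trans. Amer. Math. Soc.} 85.
\item Buraczewski, D., E. Damek and T. Mikosch (2016). {\it Stochastic Models with Power-Law Tails}. Springer.
\item Chung, K. L. and P. Erd\H os (1951). Probability limit theorems assuming only the first moment I. {\it Mem. Amer. Math. Soc.} 6.
\item Collamore, J. F. (2009). Random recurrence equations and ruin in a Markov-dependent stochastic economic environment. {\it Ann. Appl. Probab.} 19.
\item Collamore, J. F. and S. Mentemeier (2018). Large excursions and conditioned laws for recursive sequences generated by random matrices. {\it Ann. Probab.} 46. (Preprint, 2016.)
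\item de Saporta, B. (2005). Tail of the stationary solution of the stochastic equation $Y_{n+1}=a_nY_n+b_n$ with Markovian coefficients. {\it Stochastic Process. Appl.} 115.
\item Dyson, F. J. (1969). Existence of a phase-transition in a one-dimensional Ising ferromagnet. {\it Comm. Math. Phys.} 12.
\item Feng, D.-J. (2009). Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices. {\it Israel J. Math.} 170.
\item Ghosh, A. P., D. Hay, V. Hirpara, R. Rastegar, A. Roitershtein, A. Schulteis and J. Suh (2010). Random linear recursions with dependent coefficients. {\it Statist. Probab. Lett.} 80.
\item Glynn, P. W. and W. Whitt (1994). Logarithmic asymptotics for steady-state tail probabilities in a single-server queue. {\it J. Appl. Probab.} 31A.
\item Goldie, C. M. (1991). Implicit renewal theory and tails of solutions of random equations. {\it Ann. Appl. Probab.} 1.
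\item Goldsheid, I. (2022). Exponential growth of products of non-stationary Markov-dependent matrices. {\it Int. Math. Res. Not.} 2022(8).
\item Goldsheid, I. and G. Margulis (1989). Lyapunov indices of a product of random matrices. {\it Russian Math. Surveys} 44.
\item Gorodetski, A. and V. Kleptsyn (2022). Non-stationary version of Furstenberg Theorem on random matrix products. arXiv:2210.03805.
\item Gorodetski, A., V. Kleptsyn and G. Monakov (2024). Central Limit Theorem for non-stationary random products of $SL(2,\R)$ matrices. arXiv:2411.12003.
\item Guivarc'h, Y. and \'E. Le Page (2016). Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 52.
\item Guivarc'h, Y. and R. Urban (2005). Semigroup actions on tori and stationary measures on projective spaces. {\it Studia Math.} 171.
\item Hafouta, Y. (2026). Local limit theorem and Edgeworth expansions for inhomogeneous random walks on $GL(d,\R)$. arXiv:2608.02897.
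\item Hay, D., R. Rastegar and A. Roitershtein (2011). Multivariate linear recursions with Markov-dependent coefficients. {\it J. Multivariate Anal.} 102.
\item Ibragimov, I. A. (1975). A note on the central limit theorem for dependent random variables. {\it Theory Probab. Appl.} 20.
\item Kesten, H. (1963). On the number of self-avoiding walks. {\it J. Math. Phys.} 4.
\item Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. {\it Acta Math.} 131.
\item Kingman, J. F. C. and S. Orey (1964). Ratio limit theorems for Markov chains. {\it Proc. Amer. Math. Soc.} 15.
\item Nyrhinen, H. (2001). Finite and infinite time ruin probabilities in a stochastic economic environment. {\it Stochastic Process. Appl.} 92.
\item Roitershtein, A. (2007). One-dimensional linear recursions with Markov-dependent coefficients. {\it Ann. Appl. Probab.} 17.
\end{list}}

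\end{document}
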